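# Re-entrant Crossovers without a Stable Localized Phase in Driven Non-Hermitian Fibonacci Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study re-entrant localization of periodically driven, interacting hard-core bosons with directed hopping in the thermodynamic limit. Numerics on short chains have suggested that localized phases with real quasienergies alternate with extended phases. For the Fibonacci potential we prove that no dynamically stable localized phase exists. At every filling, driving period and nonzero hopping asymmetry, and for almost every potential and interaction strength, the evolution amplifies states at an extensive rate and sustains a current. At low density or weak coupling we also show that, for most interaction strengths, a finite fraction of the exact quasienergies is complex. The re-entrance itself survives. For both Fibonacci and random-dimer potentials, the amplification rate has peaks of size-independent width and arbitrarily large contrast, whose number grows at least linearly with the potential strength.

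***Introduction.—*** Non-Hermitian (NH) Hamiltonians describe open systems conditioned on the absence of quantum jumps. In them, localization can be read off from the spectrum: directed hopping makes extended states acquire complex energies, while localized states keep real ones [1]. Hamazaki, Kawabata and Ueda proposed that this persists with interactions, so that many-body localization (MBL) produces a real-complex transition and stabilizes the dynamics [2]. Later numerics found a steady current far beyond the proposed transition [3], and a recent quasiperiodic study treats the transition as a crossover [4]. Whether NH MBL survives in infinite systems is regarded as open [5].

Periodic driving adds a further possibility. Banerjee, Banerjee, Mishra and Kunst [6] studied driven Fibonacci and random-dimer chains of up to 24 sites. They reported repeated transitions between MBL and extended phases, and traced the extended islands to phase matching of the binary potential. Two questions follow. Does the re-entrance persist in infinite chains? And can interactions stabilize a chain whose single particles are delocalized?

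In this work we answer both questions analytically for the model of Ref. [6]. The re-entrance persists, but in the Fibonacci chain the regions between the islands are also unstable. The main tool is subharmonicity in a complexified interaction strength, in the spirit of Herman's bound on Lyapunov exponents [7]. It transfers a one-body instability to finite density without a perturbation series.

***Model.—*** Hard-core bosons on a ring of $L$ sites evolve alternately under

$$H_1=\sum_i\big[-J(e^{g}b_{i+1}^\dagger b_i+e^{-g}b_i^\dagger b_{i+1})+Un_in_{i+1}\big],\qquad H_2=\sum_iV_{\sigma_i}n_i ,\tag{1}$$

with $J,g>0$ and $V_A=-V_B=\lambda>0$. The Floquet operator is $F=e^{-i\tau H_1}e^{-i\tau H_2}$, where $\tau=T/2$. We restrict it to $N$ particles and take $L\to\infty$ with $N/L\to\nu\in(0,1)$. Throughout,

$$v=J\sinh g,\qquad \chi=\nu(1-\nu),\qquad d=\min_{m\in\mathbb Z}|\lambda-2\pi m/T| .$$

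The detuning $d$ vanishes on the phase-matching lines.

The Fibonacci words are $w_0=A$, $w_1=AB$ and $w_{k+1}=w_kw_{k-1}$, with lengths $L_k$. Their subwords are called *factors*. The Fibonacci landscape is any factor closed into a ring, and the rings $w_k$ are the *approximants*. The random-dimer landscape consists of independent, equally likely pairs $AA$ and $BB$. Statements about it hold almost surely.

We write the eigenvalues of $F$ as $e^{-i\varepsilon_aT}$ and use two diagnostics:

$$\Delta_{\rm Im}=\max_a|{\rm Im}\,\varepsilon_a|,\qquad \Gamma=\inf_{n\ge1}\,\liminf_{L\to\infty}\frac{\ln\|F^n\|}{nTL}.\tag{2}$$

The first is used in Ref. [6]. The second is the amplification rate per site, with the thermodynamic limit taken before the long-time limit. We call the system *stable* if $\Gamma=0$. An NH MBL phase in which a quasilocal change of basis makes $F$ unitary is stable, since such a change of basis has condition number $e^{O(L)}$.

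A flux replaces $g$ by $\kappa=g+i\phi$. At $U=0$ the Jordan–Wigner transformation maps $F$ to the $N$th exterior power of the one-body matrix $f(\kappa)=e^{-i\tau h_1(\kappa)}e^{-i\tau h_2}$, with $\phi$ shifted by $\pi/L$ for even $N$. The eigenvalues $\zeta_j$ of $f$ depend on $\kappa$ only through $e^{L\kappa}$. They obey $\sum_j\ln|\zeta_j|=0$ and $|\ln|\zeta_j||\le2\tau v$. We define their *spread* as the root mean square of $\ln|\zeta_j|/(\tau v)$, which is at most 2.

***Static limit.—*** For $T\to0$ the generator is $(H_1+H_2)/2$. The noninteracting Fibonacci chain then has zero Lyapunov exponent on its spectrum [8], and any $g>0$ delocalizes it [9]. These results rest on $2\times2$ transfer matrices, which are unavailable under driving because $e^{-i\tau h_1}$ couples all sites. With interactions and $g=0$, numerics indicate MBL at large $\lambda$ [10]. We know of no earlier rigorous result that combines a Fibonacci potential, interactions and directed hopping.

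***Phase diagram.—*** Our first result excludes a stable phase. It includes half filling and arbitrarily strong potentials and interactions.

**Theorem 1.** *For the Fibonacci landscape and each $T>0$, there is a set $\mathcal N_T$ of Lebesgue measure zero with the following property. If $\lambda\notin\mathcal N_T$, $g>0$ and $0<\nu<1$, then $\Gamma>0$ for almost every $U$.*

The second concerns the exact eigenvalues at zero flux.

**Theorem 2.** *Consider the approximants, with $\lambda\notin\mathcal N_T$. For almost every $g>0$ and every $\delta>0$, there is $\epsilon>0$ such that the following holds whenever $U_0\sqrt\chi\le\epsilon$. There is $c>0$ such that, for each large $k$ and all $|U|\le U_0$ outside a $k$-dependent set of relative measure $\delta$:*

- *$\Delta_{\rm Im}\ge cL$;*
- *at least a fraction $c$ of the quasienergies has ${\rm Im}\,\varepsilon\ge c\sqrt L$.*

This covers any range of interactions at low density, and half filling at weak but size-independent coupling.

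The third result establishes the re-entrance. A *run* is a maximal block of equal letters. Let $\rho_r$ be the limiting fraction of sites in runs longer than $r$. For Fibonacci rings $\rho_4=0$, and for random dimers $\rho_r\to0$ as $r\to\infty$.

**Theorem 3.** *The following hold for both landscapes and every $\nu\in(0,1)$.*

*(a) With $K_r=Je^{rg}+|U|$ and an absolute constant $C$, for every $r\ge1$,*

$$\max\Big(\Gamma,\ \limsup_{L\to\infty}\Delta_{\rm Im}/L\Big)\le v\rho_r+CK_r^2/d .\tag{3}$$

*(b) Suppose $JT\cosh g\le1$ and $d\le\frac14J\sinh(g/2)$. Given $U_0,\delta>0$, we have $\Gamma\ge c\chi$ for all $|U|\le U_0$ outside a set of measure $\delta$. The constant $c>0$ is independent of $\lambda$ and $T$.*

*(c) For almost every $U$ there is $\Gamma_0>0$ such that $\Gamma\ge\Gamma_0$ on all lines $d=0$. For any $\Theta>1$ there is $d_*$, independent of $\lambda$ and $T$, such that $\Gamma\le\Gamma_0/\Theta$ whenever $d\ge d_*$. A sweep of $T$ at fixed $\lambda$ therefore crosses at least $\lambda/(2d_*)-2$ peaks separated by such valleys.*

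***Real-complex spectral transitions.—*** We first show that interactions cannot generically remove a one-body instability. We use the following form of the two-constants theorem [11].

**Lemma 1.** *Let $\psi\le\beta$ be continuous and subharmonic on $|z|\le R$, with $\psi(0)\ge\alpha$ and $0<\alpha<\beta$. On any straight line, the set $E$ where $|z|\le r<R$ and $\psi\le\alpha/2$ has length $|E|\le11\,r\,(r/R)^{\alpha/(2\beta)}$.*

*Proof.* Suppose $|E|>0$, and set

$$\Phi(z)=\frac1{|E|}\int_E\ln\frac{|R^2-\bar xz|}{R|z-x|}\,|dx| .$$

This function is continuous, harmonic off $E$, and zero on $|z|=R$. It satisfies $\Phi(0)\ge\ln(R/r)$ and $\Phi\le\Phi_*=\ln(4eR/|E|)$. The maximum principle gives $\psi+(\beta-\alpha/2)\Phi/\Phi_*\le\beta$. Evaluating at $z=0$ yields $\Phi_*\ge[1+\alpha/(2\beta)]\ln(R/r)$, which is the claim. ∎

**Proposition 1.** *Take any real onsite potential and any flux, with $\nu=N/L$ and with $\chi L$ above an absolute constant. Suppose the one-body spread is at least $s>0$. Let $U_0<R=v/\sqrt\chi$ and $5/s\le\xi\le\chi\sqrt L/16$. For all $|U|\le U_0$ outside a set of measure $11U_0(U_0/R)^{s^2/240}$, at least a fraction $e^{-77\xi^2}$ of the quasienergies satisfies*

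$${\rm Im}\,\varepsilon\ge s^2\xi\,v\sqrt{\chi L}/48 .\tag{4}$$

*Proof.* Replace $n_in_{i+1}$ by $(n_i-\nu)(n_{i+1}-\nu)$. For real $U$ this changes $F$ only by a phase. Now allow complex $U$, and define

$$y_a=2\,{\rm Im}\,\varepsilon_a,\qquad p=\frac{\xi}{v\sqrt{\chi L}},\qquad Z_\xi(U)=\overline{e^{py_a}},$$

where the bar averages over eigenvalues. The function $\ln Z_\xi$ is continuous. Away from isolated branch points the $y_a$ are harmonic in $U$, so $\ln Z_\xi$ is subharmonic.

*Upper bound.* Let $A=(H_1-H_1^\dagger)/2i=\sum_ia_i$, a sum of bond terms. Apply $\|e^X\|\le\|e^{(X+X^\dagger)/2}\|$ to exterior powers and use Weyl's majorant theorem [12]. This gives $Z_\xi\le{\rm tr}\,e^{pA}$, where ${\rm tr}$ is the normalized trace in the $N$-particle sector.

Let $\langle\cdot\rangle$ denote the product state with density $\nu$. For $|U|\le R$,

$$\langle a_i\rangle=0,\qquad\langle a_i^2\rangle=2\chi v^2+\chi^2({\rm Im}\,U)^2\le3\chi v^2,\qquad\|a_i\|\le\tfrac32R .$$

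Split $A=\sum_{c=1}^5A_c$ so that each $A_c$ contains at most $L/4$ mutually disjoint bonds. Convexity gives ${\rm tr}\,e^{pA}\le\frac15\sum_c{\rm tr}\,e^{5pA_c}$.

On $m\le L/2$ sites, the fixed-$N$ probability of a configuration with $k$ particles is its product-state probability times

$$\frac{\Pr[{\rm Bin}(L-m,\nu)=N-k]}{\Pr[{\rm Bin}(L,\nu)=N]} .$$

For large $\chi L$ this ratio is at most 2, by the local limit theorem. For $\xi\le\chi\sqrt L/8$ we have $5p\|a_i\|\le1$. Using $e^x\le1+x+x^2$ for $|x|\le1$ and factorizing over bonds, we obtain

$$Z_\xi(U)\le2e^{19\xi^2}\qquad\big(|U|\le R,\ \ \xi\le\chi\sqrt L/8\big).\tag{5}$$

*Lower bound at $U=0$.* Here $y_a$ is the sum of $\eta_j=\ln|\zeta_j|/\tau$ over a uniformly random set of $N$ modes, and its mean is zero. Pair the modes, leaving one over if $L$ is odd, so that

$$\sum_{\rm pairs}(\eta_j-\eta_{j'})^2\ge\sum_j\eta_j^2\ge Ls^2v^2 .$$

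A random pairing achieves the first inequality on average, so such a pairing exists.

Condition on the number of particles in each pair. Each singly occupied pair then contributes a factor $\cosh[p(\eta_j-\eta_{j'})/2]$, and a pair is singly occupied with probability at least $2\chi$. Jensen's inequality and $\ln\cosh x\ge x^2/3$ for $|x|\le1$ give

$$\ln Z_\xi(0)\ge s^2\xi^2/6 .\tag{6}$$

*Conclusion.* Apply Lemma 1 to $\psi=\xi^{-2}\ln Z_\xi$, with $\alpha=s^2/6$ and $\beta=20$. Outside the stated set, $Z_\xi\ge e^{s^2\xi^2/12}$. By the Paley–Zygmund inequality and Eq. (5) at $2\xi$, the fraction of eigenvalues with $e^{py_a}\ge Z_\xi/2$ is at least

$$\frac{Z_\xi^2}{4Z_{2\xi}}\ge\tfrac18e^{-76\xi^2}\ge e^{-77\xi^2}.$$

Since $\xi\ge5/s$, these eigenvalues have $py_a\ge s^2\xi^2/24$, which is Eq. (4). ∎

The proof applies unchanged to the static evolution $e^{-i\tau(H_1+H_2)}$.

A single complex one-body eigenvalue already forces a finite spread. The argument uses Jensen's formula in the flux, as in the theory of the Hatano–Nelson spectrum [13]. Define $\Omega(\kappa)=L^{-1}\sum_j\max(0,\ln|\zeta_j|)$. By Cauchy–Schwarz, the spread is at least $2\Omega/(\tau v)$.

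**Lemma 2.** *Suppose $f(\kappa_0)$ has an eigenvalue $z_0$ with $|z_0|=e^\eta>1$, where $0<{\rm Re}\,\kappa_0\le g/2$. Then $\Omega(g+i\phi)\ge\frac g2\tanh(\eta/2)$ for some $\phi$.*

*Proof.* For $|z|>1$, let $q(z)$ be the average over $\phi$ of

$$\frac1L\ln\left|\frac{\det[z-f(g+i\phi)]}{\det[z-f(i\phi)]}\right| .$$

Since $f(i\phi)$ is unitary, the denominator has no zeros and no winding in $\phi$. Jensen's formula in the variable $e^{L\kappa}$ gives $q(z)=\sum(g-{\rm Re}\,\kappa)$, summed over the zeros with $0<{\rm Re}\,\kappa<g$. Hence $q\ge0$ and $q(z_0)\ge g/2$.

Moreover, $q$ is subharmonic and vanishes at infinity. Its mean on any circle $|z|=r>1$ is at most the flux average of $\Omega$. Poisson's inequality with $r\downarrow1$ bounds $q(z_0)$ by $\coth(\eta/2)$ times that average. ∎

The Fibonacci structure enters through the following statement, proved in the End Matter.

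**Proposition 2.** *For each $T$ there is a null set $\mathcal N_T$ with the following property. If $\lambda\notin\mathcal N_T$ and $g>0$, there is $z_0$ with $|z_0|>1$ that is an eigenvalue of $f(\kappa_k)$ on every large approximant $w_k$, for some $\kappa_k$ with $0<{\rm Re}\,\kappa_k\le g/2$.*

*Proof of Theorem 2.* Fix $g_0>0$. Proposition 2 and Lemma 2 give $\alpha>0$ such that, for all large $k$ and all $g\in[g_0,2g_0]$, we have $\Omega(g+i\phi)\ge\alpha$ for some $|\phi|\le\pi/L_k$.

The function $\Omega$ is subharmonic in $\kappa$, and it is bounded by some $\beta>\alpha$ on the unit discs around these points. Cover $[g_0,2g_0]$ by intervals of length $1/L_k$. Apply Lemma 1 to each, with $R=1$ and $r=8/L_k$, on the two Jordan–Wigner lines $\phi=0$ and $\phi=\pi/L_k$. The values of $g$ with $\Omega\le\alpha/2$ on either line have total measure $O(L_k^{-\alpha/(2\beta)})$, which is summable in $k$.

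By the Borel–Cantelli lemma, for almost every $g$ the spread is at least some $s>0$ for all large $k$. Now apply Proposition 1 twice, with $\xi=5/s$ and with $\xi=\chi\sqrt L/16$. ∎

***Physical picture.—*** In a dilute gas the current fluctuates by $O(\sqrt{\nu L})$, while the interaction energy fluctuates by only $O(\nu\sqrt L)$. This is why the radius $R$ above diverges at low density. At half filling, states containing large dilute regions are exponentially rare, but amplification eventually outweighs their small initial weight. The mechanism resembles the rare-bubble argument against many-body mobility edges [14]. We now make it rigorous.

We need Araki's locality estimate [15], whose proof does not require Hermiticity. Consider evolution for a time $t$ under a possibly time-dependent sum of bond terms, each of norm at most $K$, on a union of chains and rings. An operator $a$ supported on $m$ consecutive bonds then obeys

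$$\|a(t)\|\le\|a\|\exp\big[m\theta+2(e^\theta-1)\big],\qquad\theta=2Kt .\tag{7}$$

Indeed, each commutator in the Dyson series costs a factor $2K$. It involves either a bond inside the current support or one of two bonds that extend it. The generating function in the support length solves $\partial_\theta\mathcal G=x\partial_x\mathcal G+2x\mathcal G$ with $\mathcal G|_{\theta=0}=x^m$. Its value at $x=1$ is Eq. (7).

In the interaction picture, Eq. (7) shows that cutting or restoring one bond changes $\ln\|F^n\|$ by at most a constant $C_n$, independent of $L$.

**Lemma 3.** *Suppose that, for arbitrarily large $\ell$, disjoint blocks of length $\ell$ cover at least half of the chain, and each block type has a limiting density. Suppose also that every block, closed into a ring with a suitable flux, has spread at least $s$. Then $\Gamma\ge c\chi$ for all $|U|\le U_0$ outside a set of measure $\delta$, where $c>0$ depends only on $s,v,U_0,\delta$.*

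*Proof.* Apply Proposition 1 to each block, at its largest $\xi$ and at a small filling $\nu'$. Choose $\nu'$ so that the exceptional set has measure at most $\delta/2$. Outside that set the block is *good*: it has a quasienergy with ${\rm Im}\,\varepsilon\ge c\ell$, where $c>0$ is independent of $\ell$.

By Markov's inequality, good blocks cover at least a quarter of the chain unless $U$ lies in a set $E_\ell$ of measure at most $\delta$. By Fatou's lemma, all $U$ outside a set of measure $\delta$ avoid $E_\ell$ for infinitely many $\ell$.

Fix such $U$ and $\ell$. Cut out good blocks covering a fraction $\chi-o(1)$ of the chain and close each into a ring, at a cost of $3C_n$ per block. Fill these rings at density $\nu'$. The remaining sites can hold the remaining particles, because $\chi<\min(\nu,1-\nu)$. Their Floquet operator has a determinant of modulus one, so its powers have norm at least one. Therefore

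$$\liminf_{L\to\infty}\frac{\ln\|F^n\|}{nTL}\ge\chi\Big(c-\frac{3C_n}{nT\ell}\Big).$$

Let $\ell\to\infty$ at fixed $n$. ∎

*Proof of Theorem 1.* The Fibonacci word is a concatenation of copies of $w_k$ and $w_{k-1}$, and the former cover more than half of it. By Proposition 2 and Lemma 2, these blocks have a spread bounded below uniformly in large $k$, for a suitable flux. Lemma 3 applies, and $U_0$ and $\delta$ are arbitrary. ∎

***Extended islands and the random-dimer case.—*** The proof of Theorem 3 uses only the binary character of the potential, its run lengths, and the existence of block frequencies.

*Proof of (a).* Both quantities in Eq. (3) are at most $v/2$, so we may assume $d\ge K_r$. Inside each run of length at most $r$, remove the asymmetry by a diagonal gauge transformation, moving it onto the bond that leaves the run. This transformation commutes with $H_2$ and has condition number $e^{O(L)}$.

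The transformed $H_1$ is $H_0+H_++H_-$, with bond terms of norm at most $K_r$. Here $H_0$ conserves the number of particles on $A$ sites, and $H_\pm$ change it by $\pm1$. The anti-Hermitian part of $H_0$ has norm at most $v(\rho_r+o(1))L$.

We remove $H_\pm$ by one Schrieffer–Wolff step, as in prethermal expansions [16]. Set $D=e^{-i\tau H_2}$ and

$$B=-i\tau(H_0+H_++H_-),\qquad X=\sum_\pm\frac{i\tau H_\pm}{1-e^{\mp i\lambda T}},\qquad X'=DXD^{-1}.$$

Then $X+B-X'=-i\tau H_0$. Since $|\sin(\lambda T/2)|\ge dT/\pi$, the bond terms of $X$ have norm at most $K_r/d\le1$. Those of $B$ have norm at most $\tau K_r\le\pi/2$.

Conjugation by $e^X$ turns the Floquet operator into $Y(1)D$, where $Y(t)=e^{tX}e^{tB}e^{-tX'}$. Differentiating,

$$\dot YY^{-1}=-i\tau H_0-i\tau\big(e^{t\,{\rm ad}X}-1\big)H_0-e^{t\,{\rm ad}X}\big(e^{t\,{\rm ad}B}-1\big)X'.$$

Write each difference as an integral of a commutator and apply Eq. (7) bond by bond. The last two terms then have norm at most $CL\tau K_r^2/d$. Consequently

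$$\ln\|Y(1)^{\pm1}\|\le\tau L\big[v\rho_r+o(1)+CK_r^2/d\big].$$

This bounds $\Delta_{\rm Im}$. It also bounds $\Gamma$, because the total condition number $e^{O(L)}$ is independent of $n$.

*Proof of (b).* Consider any binary ring. Up to an irrelevant sign, $f=f_0D_0$, where $f_0=e^{-i\tau h_1}$ and $D_0$ is diagonal with $\|D_0-1\|\le\tau d$.

Set ${\rm Re}\,\kappa=g/2$ and $v'=J\sinh(g/2)$. The matrix $h_1$ is normal. As the flux runs through one period, its eigenvalues $E$ sweep once around an ellipse with semiaxes $2J\cosh(g/2)$ and $2v'$. For $z_0=e^{\tau v'}$, the determinant $\det(z_0-f_0)$ therefore winds once.

The eigenvalues of $z_0f_0^{-1}$ are $e^x$ with $x=i\tau(E-iv')$, and $\tau v'\le|x|\le2$. The product formula for $\sinh$ gives $|e^x-1|\ge e^{-1}(\sin1)|x|>0.3|x|$ in this range. Hence $|e^x-1|>\tau d$, and the winding is unchanged along the segment from $1$ to $D_0$.

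At ${\rm Re}\,\kappa=0$ the winding vanishes. By the argument principle, $z_0$ is an eigenvalue of $f(\kappa_0)$ for some $0<{\rm Re}\,\kappa_0<g/2$. Lemma 2 then gives a spread of at least $g/[6\cosh(g/2)]$ for a suitable flux. In both landscapes, consecutive blocks of any even length have limiting frequencies, so Lemma 3 applies.

*Proof of (c).* At $d=0$ we have $F=\pm e^{-i\tau H_1}$, so the imaginary quasienergies of a block do not depend on $T$. The exceptional set and the constant from (b) can thus be used on all lines $d=0$ at once. This gives $\Gamma_0$ for almost every $U$.

In Eq. (3), choose first $r$ and then $d_*$ so that each term is at most $\Gamma_0/(2\Theta)$. At $T=(2m+1)\pi/\lambda$ the detuning is $d=\pi/T$. Each such point with $T\le\pi/d_*$ is a valley, and a line $d=0$ lies between consecutive ones. ∎

***Dynamics.—*** A positive $\Gamma$ has three direct consequences, at half filling as at any other.

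*Persistent current.* Start from the maximally mixed $N$-particle state. After $n$ periods its unnormalized trace is at least $2^{-L}\|F^n\|^2$. During a hopping step the logarithm of this trace grows at the rate $2\sinh g\,\langle I\rangle$. Here $I=iJ\sum_i(b_{i+1}^\dagger b_i-{\rm H.c.})$ is the total current, evaluated in the normalized state. Averaging over the hopping steps gives

$$\liminf_{L\to\infty}\frac{\langle I\rangle_{\rm av}}{L}\ge\frac{2\Gamma-\ln2/(nT)}{\sinh g}.\tag{8}$$

The post-selected current, the diagnostic used numerically for random chains in Ref. [3], thus has a nonzero long-time average.

*Fragility of real spectra.* Fix any $C>0$. Let $\varrho$ be the largest spectral radius of $F+\delta F$ over number-conserving perturbations with $\|\delta F\|\le e^{-CL}$. For $|z|>\varrho$ the resolvent of $F$ is bounded by $e^{CL}$, so Cauchy's formula gives $\|F^n\|\le\varrho^{n+1}e^{CL}$ [17]. Hence $\liminf_L\ln\varrho/(TL)\ge\Gamma$. Even if the exact spectrum were real, a perturbation below any prescribed exponential would make $\Delta_{\rm Im}$ extensive.

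*Open boundaries.* Cutting one bond leaves $\Gamma$ unchanged. The open chain is similar to a unitary by the imaginary gauge transformation, but every such similarity must have a superexponential condition number. This signature of the many-body skin effect is therefore present between the islands too.

***Conclusions.—*** We have shown that the re-entrant structure reported in Ref. [6] survives in infinite chains, for both Fibonacci and random-dimer potentials. In the Fibonacci chain it consists of crossovers between fast and slow amplification, with no stable phase in between. Equation (3) shows that the residual rate is small at large detuning, which is consistent with nearly real spectra in short chains.

The results have definite limits. They hold for almost all, or most, parameter values, so they exclude phases without certifying an individual numerical point. At half filling and strong coupling we control $\Gamma$, the current and the perturbed spectrum, but we have no lower bound on the unperturbed $\Delta_{\rm Im}$. We make no claim about the entanglement of typical eigenstates or about a particular initial product state. Whether random dimers admit a strictly stable phase between the islands remains open.

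## End Matter

***Proof of Proposition 2.—*** We use standard properties of the Fibonacci word. It is linearly repetitive, its factors are closed under reversal, and $a\,w_kw_k$ is a factor for some letter $a$.

We also use the following facts from potential theory [11,18]. "Polar" means of logarithmic capacity zero, which implies zero length.

- (P1) Let subharmonic functions on a domain be locally uniformly bounded above. The upper regularization of their $\limsup$ is subharmonic or identically $-\infty$, and equals the $\limsup$ outside a polar set. A continuous upper bound on the $\limsup$, valid almost everywhere, holds locally uniformly up to $o(1)$ (Brelot–Cartan, Hartogs).
- (P2) A subharmonic function bounded above on the complement of a closed polar set is constant.
- (P3) Let probability measures on the unit circle converge weakly. Then the $\limsup$ of their potentials $\int\ln|z-\zeta|\,d\mu_k(\zeta)$ is at most the limiting potential everywhere. Outside a polar set the two are equal and finite (principle of descent, lower envelope theorem).

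*Step 1: Green's functions.* Set $g=0$ and work with $T$-periodic square-integrable functions of time [19]. The quasienergy operator is the self-adjoint nearest-neighbor operator

$$(\mathcal K\psi)_x=p_{\sigma_x}\psi_x-j(\psi_{x-1}+\psi_{x+1}).$$

Here $p_\sigma=-i\partial_t+V_\sigma\mathbf 1_{(0,\tau)}(t)$ has compact resolvent, and $j=J\mathbf 1_{(\tau,T)}(t)$. For nonreal $\varepsilon$, the resolvent $G=(\mathcal K-\varepsilon)^{-1}$ has norm at most $1/|{\rm Im}\,\varepsilon|$. For the open chain carrying a word $u$, let $t(u)=G(|u|,1)$ be its end-to-end block. Below, "bounded" means bounded independently of the word, at fixed $\varepsilon$.

Let $G^0$ be the resolvent of a chain with the bond $(m,m+1)$ cut. For $x\le m<y$, the resolvent identity gives

$$\begin{aligned}G(y,x)&=G^0(y,m+1)\,j\,G(m,x),\\ G(m,x)&=[1+G(m,m+1)j]\,G^0(m,x),\\ G^0(m,x)&=[1-G^0(m,m)\,j\,G^0(m+1,m+1)\,j]\,G(m,x).\end{aligned}\tag{9}$$

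Thus attaching or removing sites to the right of $m$ multiplies $G(m,x)$ on the left by a bounded operator. The mirror identities show that doing so to the left of $x$ multiplies it on the right. In particular,

$$t(uu')=t(u')\,j\,W\,t(u),\qquad W\text{ bounded}.\tag{10}$$

*Step 2: Decay rates.* By Eq. (10), $\ln\|\wedge^rt(u)\|+r\,{\rm const}$ is subadditive on words. For a linearly repetitive sequence, any subadditive function of size $O(|u|)$, divided by $|u|$, converges uniformly over factors as $|u|\to\infty$ [20]. Apply this theorem to the maximum of our function and $-M|u|$, for arbitrary $M$. We obtain limits

$$\Lambda_r=\lim_{|u|\to\infty}|u|^{-1}\ln\|\wedge^rt(u)\|\in[-\infty,0].$$

Write $\gamma(\varepsilon)=-\Lambda_1$. Reversal symmetry gives $\gamma(\bar\varepsilon)=\gamma(\varepsilon)$. Splitting $u$ into letters and using the compactness of $(p_\sigma-\varepsilon)^{-1}$ shows that $\Lambda_r/r\to-\infty$.

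*Step 3: Ring eigenvalues.* Suppose $\gamma=\gamma(\varepsilon)<\infty$. Let $r$ be the largest integer with $\Lambda_r=-r\gamma$. Set $w=w_k$ and $L=L_k$, and let $G_+$ be the resolvent of the half-line $www\cdots$.

The unique square-summable solution with boundary value $\psi_0$ is $\psi_x=G_+(x,1)j\psi_0$. The compact operator $\mathcal M=G_+(L,1)j$ maps $\psi_0$ to $\psi_L$, so periodicity gives $\mathcal M^2=G_+(2L,1)j$. By Eqs. (9) and (10), $\mathcal M$ equals $t(w)$ times bounded factors, and $t(aww)$ equals $\mathcal M^2$ times bounded factors.

Put $\mathcal B=e^{r\gamma L}\wedge^r\mathcal M$. Then $\|\mathcal B\|\le e^{o(L)}$ and $\|\mathcal B^2\|\ge e^{-o(L)}$. By the maximality of $r$, the second singular value of $\mathcal B$ is exponentially small.

We now argue as in the avalanche principle [21]. The operator $\mathcal B$ is exponentially close to a rank-one operator $\mathcal B_1$. Since $\mathcal B_1^2=b\,\mathcal B_1$ with $b={\rm Tr}\,\mathcal B_1$, we have $|b|\ge e^{-o(L)}$. On the circle $|z-b|=|b|/2$, the resolvent of $\mathcal B_1$ has norm at most $e^{o(L)}$. Hence $\mathcal B$ also has an eigenvalue inside that circle.

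It follows that $\mathcal M$ has an eigenvalue $e^{-\kappa L}$ with ${\rm Re}\,\kappa\le\gamma+o(1)$. Square summability gives ${\rm Re}\,\kappa>0$. The corresponding function $e^{\kappa x}\psi_x$ is periodic in $x$ and solves the quasienergy equation with asymmetry $\kappa$. Thus $e^{-i\varepsilon T}$ is an eigenvalue of $f(\kappa)$.

It remains to prove $\inf_\varepsilon\gamma=0$ for almost every $\lambda$. In Steps 4–6 we assume instead that $\gamma\ge\gamma_0>0$ for all nonreal $\varepsilon$.

*Step 4: An approximate trace map.* Let $f_k$ be the unitary one-body Floquet matrix of $w_k$ at $\kappa=0$, and let $P_k(z)=\det(z-f_k)$.

Take $m=\lfloor L_{k-1}/2\rfloor-2$. Because $w_{k-1}$ is a prefix of $w_k$, the windows of length $2m+1$ in the ring $w_{k+1}$ are those of the rings $w_k$ and $w_{k-1}$ combined, with multiplicities. All of them are factors.

Consider two rings that share such a window, centered at $x$. On each, let $S(t)$ be the propagator, set $z=e^{-i\varepsilon T}$, and define

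$$\psi(t)=e^{i\varepsilon t}S(t)(z-f)^{-1}e_x ,$$

where $e_x$ is the unit vector at $x$. This function is bounded, solves the quasienergy equation for $0<t<T$, and has the jump $\psi(0)-\psi(T)=e_x/z$.

The difference of the two functions is therefore periodic in time on the window. It solves the open-window equation with bounded sources at the two ends. By Eq. (9), its $L^2$ norm at $x$ and $x\pm1$ is at most $e^{-(\gamma_0-o(1))m}$. The equation then bounds its time derivative at $x$, and hence its value at $t=0$. So the two diagonal elements of $(z-f)^{-1}$ at $x$ agree to this accuracy.

Sum over the matched windows. Since $m/L_{k+1}\to0.19\ldots>1/6$, the logarithmic derivative of $P_{k+1}/(P_kP_{k-1})$ is $O(e^{-cL_{k+1}})$ with $c=\gamma_0/6$. By (P1) and the maximum principle, this holds locally uniformly off the unit circle, including near $0$ and $\infty$. At these two points the ratio equals one. Integrating,

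$$P_{k+1}=P_kP_{k-1}\big[1+O(e^{-cL_{k+1}})\big],\qquad|z|\ne1 .\tag{11}$$

*Step 5: The limiting spectrum is polar.* Take logarithms in Eq. (11) and use $L_{k+1}=L_k+L_{k-1}$. This shows that $L_k^{-1}\ln|P_k|$ converges off the circle. The zero distributions therefore converge weakly to a measure, whose potential we call $u_\infty$.

Apply (P3) to $P_k$ and to $P_kP_{k-1}$. For every $z_*$ outside a polar set, $u_\infty(z_*)$ is finite, and there is a subsequence along which both $L_k^{-1}\ln|P_k(z_*)|$ and $L_{k-1}^{-1}\ln|P_{k-1}(z_*)|$ tend to $u_\infty(z_*)$.

Fix such a $z_*$ and set $b=u_\infty(z_*)-c/2$. Equation (11), the upper semicontinuity of $u_\infty$, and (P1) give

$$|P_{k+1}-P_kP_{k-1}|\le e^{bL_{k+1}}$$

on a fixed disc around $z_*$, for all large $k$. On that disc, $x_k=|P_k|e^{-bL_k}$ obeys $x_{k+1}\ge x_kx_{k-1}-1$.

For some large $k$, both $x_{k-1}$ and $x_k$ exceed 2 at $z_*$, and hence in a neighborhood of it. By induction all later $x_j$ exceed 2 there, as in Sütő's escape criterion [8]. That neighborhood contains no zeros of the later $P_j$. Thus the compact set $\Sigma$ of limit points of the ring spectra is polar.

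*Step 6: Superexponential decay.* Consider the two-sided infinite Fibonacci chain. Each of its finitely supported approximate eigenvectors is also one for every large ring. Its quasienergy spectrum therefore lies in the closed polar set $\{\varepsilon:e^{-i\varepsilon T}\in\Sigma\}$.

Off that set, the functions $m^{-1}\ln\|G(m,1)\|$ are subharmonic in $\varepsilon$ and locally uniformly bounded above, with nonpositive $\limsup$. For nonreal $\varepsilon$ they converge to $-\gamma$, by Eq. (9). By (P1) and (P2), the regularized $\limsup$ is constant. The Neumann series in $j$ gives $\gamma\ge\ln(|{\rm Im}\,\varepsilon|/2J)$, so this constant is $-\infty$.

We have shown that either $\inf\gamma=0$ or $\gamma\equiv\infty$.

*Step 7: The second alternative is exceptional.* Fix $\varepsilon=i\eta$ with $\eta>0$, and let $\lambda$ vary in the strip $|{\rm Im}\,\lambda|<\eta/2$. There $G$ is analytic in $\lambda$ and has norm at most $2/\eta$.

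At $\lambda=0$ the half-line has the decaying solution $\psi_x=\mu^x\varphi(t)$, with $\varphi$ periodic, $0<|\mu|<1$ and $\varepsilon=-\frac J2(\mu+\mu^{-1})$. Hence $\gamma<\infty$ at $\lambda=0$.

Applying (P1) to $m^{-1}\ln\|G(m,1)\|$ as functions of $\lambda$, we find $\gamma(i\eta)<\infty$ outside a polar set. Let $\mathcal N_T$ be the intersection of that set with the real axis. For $\lambda\notin\mathcal N_T$ we have $\inf\gamma=0$. Choose $\varepsilon$ with ${\rm Im}\,\varepsilon>0$ and $\gamma(\varepsilon)<g/2$. Step 3 then gives the proposition with $z_0=e^{-i\varepsilon T}$. ∎
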